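\documentclass[12pt]{amsart}
\usepackage{amssymb}
\def\G{\Gamma}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\W{\mathbb W}
\def\V{\mathcal V}
\def\one{\mathbf 1}
\def\be{\mathbf e}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pf}{Pf}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Accidental degeneracies of graph Hamiltonians]{Accidental degeneracies of
graph Hamiltonians and a characterization of the Gyroid, diamond and honeycomb networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Harper Hamiltonians of a finite graph over its torus of fluxes.
Kaufmann, Khlebnikov and Wehefritz--Kaufmann showed that for the P, D, G and
honeycomb networks every degeneracy is due to graph automorphisms acting through
re--gaugings.

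We sharpen this to the irreducibility of all eigenspaces, and we determine all
loopless regular graphs of degree at least three with that property. There are
exactly four: the honeycomb, the diamond, the Gyroid and the doubled triangle.

We also prove, for loopless graphs that need not be regular, that three perfect
matchings which differ at one vertex force the two middle bands to touch in
codimension at most three. For a large class of graphs this produces degenerate
points with no symmetry at all.
\end{abstract}

\maketitle

\section{Introduction}

We consider the family of Harper Hamiltonians attached to a finite graph and ask
when symmetry accounts for all of its band crossings. Physically, this family is
the tight--binding model of the periodic network given by the maximal Abelian
cover of the graph. The crossings include the Dirac points of graphene and those
of the Gyroid wire network.

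The relevant symmetries were constructed by Kaufmann, Khlebnikov and
Wehefritz--Kaufmann \cite{regauge}. The automorphisms of the graph act on the
momentum torus, and the stabilizer of a point acts projectively on the eigenspaces
over that point. The main result of \cite{regauge}, which uses the list of
singular points from \cite{dirac}, is that these enhanced symmetries explain all
degeneracies of four networks: P(rimitive), D(iamond), G(yroid) and the honeycomb.
The network P has a single band. For G the explanation is by irreducible
representations, and for the other two it is by super--selection rules.

Later work describes the local models and Chern charges of these crossings
\cite{local}. For general maximal Abelian covers there are results on spectral
gaps \cite{HS,HN} and on flat bands \cite{LMST,Spier}. Berkolaiko and Liu
\cite{BL} constructed Schr\"odinger operators on symmetric graphs whose
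eigenspaces are persistently reducible. We know of no result which decides how far
the theorem of \cite{regauge} extends beyond its examples.

We settle this for all loopless regular graphs of degree at least three, with
multiple edges allowed. Call a degeneracy \emph{accidental} if its eigenspace is
reducible under the enhanced symmetry group. Our main result,
Theorem~\ref{mainthm}, is that exactly four of these graphs have no accidental
degeneracy. Three are G, D and the honeycomb, so that in the last two cases the
super--selection rules can be upgraded to irreducibility. The fourth is the
triangle with all edges doubled, which defines a four--dimensional network. In
particular, the Gyroid is the only simple graph on the list.

The proof has the following parts.

(1) We show that perfect matchings force the two middle bands to touch in
codimension at most three (Theorem~\ref{pfthm}). The count of von Neumann and
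Wigner \cite{vNW} predicts codimension three for generic families. It neither
produces a crossing nor applies to a prescribed family. Our tool is the sign of
the Pfaffian at particle--hole symmetric momenta. This invariant is due to Kitaev
\cite{Kitaev}, and its relation to Chern numbers is known \cite{GSTD}. We combine
it with time reversal and a Fourier expansion over matchings.

(2) We compare this with the codimension of the fixed loci. For odd degree, a
perfect matching and no cut vertex, this leaves only graphs with at most six
vertices. For a large class of graphs, regular or not, it gives degenerate points
with trivial stabilizer (Corollary~\ref{trivcor}). At such points not even a
super--selection rule is available.

(3) For even degree we use weights for which the constant function is an
eigenvector. Such weights, built from Euler circuits or $2$--factors, go back to
the study of spectral gaps in \cite{HS,HN}. The constant eigenvector crosses all
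other bands, and we show that symmetry can explain these crossings only for very
special graphs. The same weights handle cut vertices.

(4) Graphs of odd degree without a perfect matching are treated by the
Gallai--Edmonds decomposition.

\section{General setup}

In this section we fix the family of Hamiltonians and its symmetry groups, and we
collect what we need from matching theory.

\subsection{Weights and Hamiltonians}
Throughout, $\G=(V,E)$ is a finite connected graph without loops. Multiple edges
are allowed, and a pair of parallel edges is called a digon. We set $k=|V|$ and
$n=b_1(\G)$. An oriented edge $e$ has an origin $oe$, a terminus $te$ and a
reverse $\bar e$. A \emph{weight function} assigns $w(e)\in U(1)$ to each oriented
edge, with $w(\bar e)=\overline{w(e)}$. Its Hamiltonian acts on $\C^V$ by
\[
(H_wf)(v)=\sum_{oe=v}w(e)f(te).
\]
The eigenvalues are denoted by $\lambda_1\le\dots\le\lambda_k$. Inner products are
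linear in the first argument, and $\one$ is the constant function $1$.

Re--gauging by $\phi:V\to U(1)$ replaces $w(e)$ by $\overline{\phi(oe)}w(e)\phi(te)$.
This conjugates $H_w$ and preserves the holonomies, that is, the products of the
weights along closed paths. The gauge classes form the momentum torus
$T=H^1(\G,U(1))\simeq T^n$. A rooted spanning tree identifies the torus $\W$ of all
weight functions with $T\times U(1)^{k-1}$. This is the commutative, toric
non--degenerate situation of \cite{regauge}.

\subsection{Enhanced symmetry groups}
A \emph{symmetry} of $w$ is a pair $(g,\phi)$, with $g\in\Aut(\G)$ and
$\phi:V\to U(1)$, such that
\begin{equation}\label{symeq}
w(ge)=\overline{\phi(oe)}\,w(e)\,\phi(te)\quad\text{for all }e .
\end{equation}
Automorphisms may permute parallel edges. The unitary operator
$(Uf)(v)=\phi(v)f(gv)$ commutes with $H_w$. These operators form the
\emph{enhanced symmetry group} $S(w)$.

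The automorphisms $g$ that occur form the stabilizer $G(w)$ of $[w]\in T$, and $g$
determines $\phi$ up to a constant. Thus $S(w)$ consists of the scalar multiples
of the re--gauging matrices of \cite{regauge}, written without a spanning tree.
The group $G(w)$ preserves the holonomies and the moduli of the entries of $H_w$.

An \emph{accidental degeneracy} of $\G$ is an eigenspace of some $H_w$ that is
reducible under $S(w)$.

\subsection{Matchings}\label{matchpar}
We use two classical theorems; see \cite{LP}. Petersen's theorem says that the
edges of a $2r$--regular graph can be partitioned into $r$ $2$--factors.

For the Gallai--Edmonds theorem, let $Q$ be the set of vertices missed by some
maximum matching. Let $Q_1,\dots,Q_s$ be the components of the subgraph induced on
$Q$, which we call the \emph{critical components}. Let $A$ be the set of neighbors
of $Q$ outside $Q$. Then each $Q_j$ is factor--critical: $Q_j-v$ has a perfect
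matching for every $v\in Q_j$. Every maximum matching misses $s-|A|$ vertices,
matches all but one vertex of each $Q_j$ inside $Q_j$, and matches the vertices of
$A$ to distinct $Q_j$.

The next lemma goes back to Zaks and Lov\'asz \cite{Zaks,Lovasz}. We include a proof.

\begin{lem}\label{coverlem}
If $\G$ has a perfect matching and no cut vertex, then it has a vertex each of
whose edges lies in a perfect matching.
\end{lem}

\begin{proof}
Repeatedly join non--adjacent vertices $x,y$ for which $\G-x-y$ has no perfect
matching. This does not change the perfect matchings, so we may assume that all
such pairs are adjacent.

For $v\in V$ let $s(v)$ be the number of critical components of $\G-v$. Their
neighbors lie in $A\cup\{v\}$, which has $s(v)$ elements. If $s(v)=1$, then $A$ is
empty, the connected graph $\G-v$ is factor--critical, and we are done.

Suppose that $s(v)\ge2$ for all $v$. Choose a minimal nonempty family $\mathcal K_v$
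of critical components of $\G-v$ whose set $B$ of neighbors satisfies
$|B|\le|\mathcal K_v|$. A perfect matching joins each member of $\mathcal K_v$ to $B$.
Hence $|B|=|\mathcal K_v|$, and the set $R$ of vertices lying neither in $B$ nor in
a member of $\mathcal K_v$ has a perfect matching. Also $|B|\ge2$, as there is no cut
vertex. Deleting a vertex of $B$ and another vertex of $B\cup R$ leaves no perfect
matching, so any two such vertices are adjacent.

Choose $v$ and $K\in\mathcal K_v$ with $|K|$ minimal, and let $u\in K$. By minimality
of the family and Hall's theorem, $\mathcal K_v\setminus\{K\}$ can be matched to
$B\setminus\{b\}$ for any $b\in B$. This gives a perfect matching of $\G-u-b$. From
it we get one of $\G-u-y$ for any $y\notin K\cup B$. If $y\in R$, match the partner
of $y$ to $b$. If $y\in K'\in\mathcal K_v$, match $K'-y$ internally and match the
freed vertex of $B$ to $b$.

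So the connected set $V\setminus K$ lies in one critical component of $\G-u$. Since
$|\mathcal K_u|\ge2$, some member of $\mathcal K_u$ lies in $K-u$. This contradicts
the choice of $K$.
\end{proof}

\section{Symmetries and forced degeneracies}

\subsection{Two tests for reducibility}

\begin{lem}\label{testlem}
An eigenspace of $H_w$ is reducible in each of the following cases.
\begin{itemize}
\item[(a)] For some $G(w)$--invariant set $W\subset V$, it contains both a nonzero
vector that vanishes on $W$ and a vector that does not vanish identically on $W$.
\item[(b)] It has dimension at least two, the nonzero entries of $H_w$ connect $V$,
and $G(w)$ induces a cyclic group of permutations of $V$.
\end{itemize}
\end{lem}

\begin{proof}
In (a) the eigenvectors vanishing on $W$ form an invariant subspace. In (b) every
diagonal matrix commuting with $H_w$ is scalar. So $S(w)$ is generated by the
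scalars and one more element, and is Abelian.
\end{proof}

\subsection{Codimension of the fixed loci}
For $G\subset\Aut(\G)$ let $c(G)$ be the codimension of the fixed locus $T^G$. For
an orbit $O=Gv$ of vertices let $d_O$ be the degree of $v$, and let $h_O$ be the
number of orbits of the stabilizer $G_v$ on the edges at $v$. The \emph{cost} of $O$ is
\[
\kappa(O)=(|O|-1)(d_O-2)+d_O-h_O .
\]
If all degrees are at least three, costs are nonnegative, and $\kappa(O)=0$ only if
$G$ fixes $v$ and all edges at $v$. In that case \emph{an orbit adjacent to a vertex
moved by $G$ has positive cost}.

\begin{lem}\label{costlem}
$\sum_O\kappa(O)\le2c(G)$.
\end{lem}

\begin{proof}
The Lie algebra of $T^G$ is $H^1(\G,\R)^G$. Let $a$ be the number of vertex orbits,
and let $b$ be the number of orbits of edges that no element of $G$ reverses.
Taking invariants in $0\to\R\to C^0\to C^1\to H^1\to0$ gives
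\begin{equation}\label{dimeq}
\dim H^1(\G,\R)^G=b-a+1 .
\end{equation}
Hence $2c(G)=2|E|-2k-2b+2a$. Now use $2|E|=\sum|O|d_O$ and $2b\le\sum h_O$.
\end{proof}

\subsection{Degeneracies from perfect matchings}
For $k=2m$ let $T_{\rm mid}\subset T$ be the compact semialgebraic set on which
$\lambda_m=\lambda_{m+1}$.

\begin{thm}\label{pfthm}
Suppose that three edges at some vertex of $\G$ each lie in a perfect matching.
Then $T_{\rm mid}$ is nonempty and has codimension at most three. This remains true
if the edge terms of the Hamiltonian are multiplied by real amplitudes
sufficiently close to $1$.
\end{thm}

\begin{proof}
Orient the edges and put coordinates on $\W$ by $w(e)=iz_e$. Then
\begin{equation}\label{pheq}
H(-\bar z)=\overline{H(z)},\qquad H(\bar z)=-\overline{H(z)} .
\end{equation}
For $s\in\{\pm1\}^E$ we have $H(s)=i\Sigma(s)$ with $\Sigma(s)$ real and
skew--symmetric.

Let $Z\subset\W$ be the preimage of $T_{\rm mid}$ and let $\Omega=\W\setminus Z$.
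Suppose that $Z$ is empty or has codimension at least four. By duality,
$H^j(\W,\Omega;\Z)\simeq H_{|E|-j}(Z;\Z)=0$ for $j\le3$. So restriction
$H^j(\W;\Z)\to H^j(\Omega;\Z)$ is an isomorphism for $j\le2$. In particular
$\Omega$ is connected.

\emph{Step 1. A trivial line bundle.} For $z\in\Omega$ let $F_z$ be the span of the
eigenvectors for $\lambda_1,\dots,\lambda_m$. By \eqref{pheq}, the map
$z\mapsto-\bar z$ pulls $\Lambda^mF$ back to its complex conjugate. This map acts
trivially on the torsion--free group $H^2(\W;\Z)$. Hence $c_1(\Lambda^mF)=0$, and
$\Lambda^mF$ has a continuous unit section $\sigma$.

\emph{Step 2. The sign of the Pfaffian.} Let $J$ be the direct sum of $m$ blocks
$\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Let $F_0$ be the negative
eigenspace of $iJ$, and let $\sigma_0$ be a unit vector in $\Lambda^mF_0$. By
\eqref{pheq} we have $\overline{F_{\bar z}}=F_z^\perp$. So
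\[
\sigma(z)\wedge\overline{\sigma(\bar z)}=q(z)\,\sigma_0\wedge\overline{\sigma_0}
\]
defines a continuous map $q:\Omega\to U(1)$. Replacing $z$ by $\bar z$ and
conjugating gives $q(\bar z)=\overline{q(z)}$.

If $\Pf\Sigma(s)\ne0$, then $s\in\Omega$. Write $\Sigma(s)=RJ'R^{-1}$, where $R$ is
real orthogonal and the blocks of $J'$ are positive multiples of those of $J$. Then
$F_s=RF_0$, so $q(s)=\det R=\operatorname{sign}\Pf\Sigma(s)$.

The isomorphism on $H^1$ lets us write $q(z)=z^ae^{ih(z)}$, with $a\in\Z^E$ and $h$
real and continuous. The function $h(z)+h(\bar z)$ takes values in $2\pi\Z$ and is
therefore constant. So $e^{ih(s)}$ is the same sign $\epsilon$ for all sign vectors
$s\in\Omega$. We conclude that
\begin{equation}\label{poseq}
f(s):=\epsilon s^a\Pf\Sigma(s)\ge0\quad\text{for all }s\in\{\pm1\}^E .
\end{equation}

\emph{Step 3. Fourier expansion.} Expanding the Pfaffian gives $f=\sum_M\chi_M$.
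Here $M$ runs over the perfect matchings and $\chi_M(s)=\pm s^a\prod_{e\in M}s_e$.
Up to sign these are distinct characters of $\{\pm1\}^E$. So $f\ne0$, and
\eqref{poseq} shows that $f$ has mean $1$. Each $f\chi_M$ also has mean $1$. Since
$f(1-\chi_M)\ge0$, it follows that $f\chi_M=f$.

For any three perfect matchings, $f\chi_{M_1}\chi_{M_2}\chi_{M_3}=f$ thus has nonzero
mean. Hence the symmetric difference $M_1\triangle M_2\triangle M_3$ is a perfect
matching. This is impossible if the $M_j$ use three different edges at one vertex.

Finally, Steps 1 and 2 apply with any real amplitudes. If these are close to $1$,
the nonzero values of $\Pf\Sigma(s)$ keep their signs. So we again obtain
\eqref{poseq} for the unperturbed Pfaffian.
\end{proof}

For the Gyroid, $T_{\rm mid}$ consists of the two triple points in $T^3$, so the
bound is sharp. In the next statement $\Z/2\Z$ acts on $T$ by time reversal
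$t\mapsto\bar t$.

\begin{cor}\label{trivcor}
Let $\G$ be simple, with a perfect matching, no cut vertex and all degrees at least
five. Then the points of $T_{\rm mid}$ with trivial stabilizer in
$\Aut(\G)\times\Z/2\Z$ form a set of dimension at least $n-3$.
\end{cor}

\begin{proof}
By Lemma~\ref{coverlem} and Theorem~\ref{pfthm}, it suffices to show that the fixed
locus of every nontrivial element has codimension at least four.

For $1\ne g\in\Aut(\G)$ we may assume that $g$ has prime order $p$. Say it has
$q\ge1$ vertex orbits of size $p$. Each of these costs at least $3(p-1)$. A moved
vertex has at least $6-pq$ fixed neighbors, and each of these costs at least $p-1$.
Thus
\[
2c(\langle g\rangle)\ge(p-1)\bigl(3q+\max(0,6-pq)\bigr)\ge7 .
\]

A fixed point of $t\mapsto g\bar t$ is fixed by $g^2$, so here we may assume $g^2=1$.
The codimension is then $\dim H^1(\G,\R)^g$. For $g=1$ this is $n\ge10$. Otherwise let
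$g$ fix $l$ vertices and exchange $q\ge1$ pairs, where $l+2q\ge6$. It reverses at
most $q$ edges, so \eqref{dimeq} gives
\[
\dim H^1(\G,\R)^g\ge\tfrac12(|E|-q)-l-q+1\ge\tfrac l4+q+1 .
\]
For $q\ge2$ the right side exceeds $3$. For $q=1$ it is at least $3$, and the first
inequality is strict because some edge joins two fixed vertices.
\end{proof}

\section{Results and calculations for regular networks}

We now assume that $\G$ is regular. The cases worked out below add up to the
following classification.

\begin{thm}\label{mainthm}
Let $\G$ be a connected loopless regular graph of degree $d\ge3$. Every eigenspace
of every $H_w$ is irreducible under $S(w)$ if and only if $\G$ is one of the following:
\begin{enumerate}
\item two vertices joined by three edges (the honeycomb);
\item two vertices joined by four edges (the diamond);
\item the complete graph $K_4$ (the Gyroid);
\item the triangle with all edges doubled.
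\end{enumerate}
\end{thm}

The four graphs are treated in \S\S\ref{gyroidpar}--\ref{cyclepar}, together with
all other two--vertex graphs and doubled cycles. The remaining graphs are excluded
in \S\S\ref{nomatchpar}--\ref{smallpar}.

\subsection{The Gyroid}\label{gyroidpar}
This case is known. By \cite{dirac} there are exactly four degenerate points. At
two of them the multiplicities are $(3,1)$, and at the other two they are $(2,2)$.
By \cite[\S4.1]{regauge}, the irreducible constituents of $\C^4$ at these points have
dimensions $(3,1)$ and $(2,2)$ respectively.

\subsection{Two vertices}
Let $w_1,\dots,w_d$ be the weights from the first vertex to the second. The spectrum
is degenerate exactly when $\sum w_j=0$. The matrix $\operatorname{diag}(1,\mu)$ lies
in $S(w)$ exactly when multiplication by $\mu$ preserves the multiset of weights.
Put $\eta=e^{2\pi i/3}$.

For $d=3$ and $d=4$, a multiset with sum zero can be re--gauged to
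$\{1,\eta,\bar\eta\}$ and $\{\pm x,\pm\bar x\}$ respectively. These are preserved by
$\mu=\eta$ and $\mu=-1$. They are also preserved by conjugation, so
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\in S(w)$. The two matrices do
not commute, and $\C^2$ is irreducible.

For $d\ge5$ start from $\{1,1,-1,\eta,\bar\eta\}$ if $d$ is odd. If $d$ is even, start
from $\{1,1,x,\bar x,y,\bar y\}$ with $\operatorname{Re}x=-1/3$ and
$\operatorname{Re}y=-2/3$. Add pairs $\{1,-1\}$ until there are $d$ weights. The sum
is zero, and $1$ occurs more often than any other weight. So the diagonal elements
of $S(w)$ are scalar, $S(w)$ is Abelian, and the degeneracy is accidental.

\subsection{Doubled cycles}\label{cyclepar}
Let $\G$ be the doubled triangle, and let $\lambda$ be a multiple eigenvalue. Then
$H_w-\lambda$ has rank at most one and constant diagonal $-\lambda$.

If $\lambda\ne0$, then $H_w-\lambda=-\lambda uu^*$ with all $|u_j|=1$. After
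re--gauging, all off--diagonal entries equal $-\lambda$. Two unit numbers are
determined by their sum if it is nonzero. So every digon carries the same weights
$\{x,\bar x\}$ in either direction. All permutation matrices then lie in $S(w)$, and
both eigenspaces are irreducible.

If $\lambda=0$, then $H_w=0$. After re--gauging, all three digons carry the same
weights $\{x,-x\}$ in the cyclic direction. So $S(w)$ contains the cyclic permutation
matrices. It also contains the sign change at each vertex, which comes from
exchanging the edges within both adjacent digons. These act irreducibly on $\C^3$.

On a doubled cycle of length $k\ge4$, give two consecutive digons the weights
$\{1,1\}$ and all others the weights $\{1,-1\}$. Let $W=\{a,b,c\}$ be the vertices of
these two digons, in order. The kernel contains $\delta_a-\delta_c$, and it contains
$\delta_v$ for $v\notin W$. It is reducible by Lemma~\ref{testlem}(a).

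\subsection{Odd degree without a perfect matching}\label{nomatchpar}

\begin{prop}
If $d$ is odd and $\G$ has no perfect matching, then $\G$ has an accidental degeneracy.
\end{prop}

\begin{proof}
We use the notation of \S\ref{matchpar}. Since $k$ is even, $s\ge|A|+2$. At most
$d|A|$ edges leave $Q$, so fewer than $d$ edges leave some component, say $Q_1$. Then
$|Q_1|\ge3$ and
\[
b_1(Q_1)>(d/2-1)(|Q_1|-1)\ge1 .
\]
Fix a maximum matching $M$ that misses a vertex of $Q_1$. Let $v_j$ be the vertex of
$Q_j$ that is not matched inside $Q_j$.

Since $Q_j-v_j$ has a perfect matching, its Pfaffian is not identically zero on sign
vectors. So we can put weights $\pm i$ on $Q_j$ such that the Hamiltonian of $Q_j-v_j$
is invertible. The Hamiltonian of $Q_j$ is skew--symmetric of odd size. It therefore
has a null vector $p_j\neq0$, and necessarily $p_j(v_j)\ne0$.

On $Q_1$, multiply the weights of two edges outside a spanning tree by $e^{ix_1}$ and
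$e^{ix_2}$. By \eqref{pheq} the middle eigenvalue is an odd function of $x\in\R^2$.
It thus vanishes at some arbitrarily small $x\ne0$. We use these weights on $Q_1$, and
still have a null vector $p_1$ with $p_1(v_1)\ne0$. Now $Q_1$ is the only critical
component with a holonomy that is not a power of $i$. So it is $G(w)$--invariant,
whatever the remaining weights are.

The vector $\sum y_jp_j$ lies in $\ker H_w$ exactly when
\[
\sum_jy_j\sum_{oe=a,\ te\in Q_j}w(e)p_j(te)=0\quad\text{for all }a\in A .
\]
Consider the minor of this system on the components that $M$ matches to $A$. It is a
polynomial in the $w(e)$, and the monomial given by $M$ has nonzero coefficient.
Choose weights for which the minor is nonzero. The other $y_j$ can then be prescribed
freely. There are at least two of them, and $y_1$ is one. So Lemma~\ref{testlem}(a)
applies with $W=Q_1$.
\end{proof}

\subsection{Cut vertices}

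\begin{prop}
Suppose that $d$ is even or that $\G$ has a perfect matching. If $\G$ has a cut
vertex, then it has an accidental degeneracy.
\end{prop}

\begin{proof}
If $d$ is odd, give weight $1$ to a perfect matching. In either case the remaining
edges form a $2r$--regular graph with $r\ge1$. Orient them so that $r$ edges leave
each vertex, and give them the weight $e^{i\theta}$. Then $\one$ is an eigenvector
with eigenvalue $\lambda(\theta)=2r\cos\theta+d-2r$.

The tree of blocks and cut vertices has even diameter, since all its leaves are
blocks. Its center is thus one block or one cut vertex. This gives a proper
$\Aut(\G)$--invariant subset $W\subset V$. A component $Y$ of $\G-W$ has exactly one
neighbor $x$ in $W$.

Let $\mu(\theta)$ be the top eigenvalue of the Hamiltonian of $Y$. We have
$\mu(0)<d=\lambda(0)$ by the Perron--Frobenius theorem, and
$\mu(\pi)\ge0>\lambda(\pi)$ because the trace is zero. So $\mu=\lambda$ at some
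$\theta$. Extend a corresponding eigenvector by zero to a vector $f$. Then
$(H_w-\lambda)f$ is a multiple of $\delta_x$. It is also orthogonal to $\one$, so it is
zero. Lemma~\ref{testlem}(a) applies to $f$ and $\one$.
\end{proof}

\subsection{Even degree}
In this subsection $d=2r\ge4$, $k\ge3$, and $\G$ has no accidental degeneracy.

Choose a decomposition into $2$--factors $F_1,\dots,F_r$ and orient their cycles.
Edges with this orientation are called forward. Let $(P_af)(v)$ be the value of $f$ at
the successor of $v$ in $F_a$, and set
\[
L_a=1-P_a,\qquad\Delta_a=L_a+L_a^*=L_a^*L_a=L_aL_a^*,\qquad\Delta=\sum_a\Delta_a .
\]
The operators $L_a$, $L_a^*$ and $\Delta_a$ have the same kernel, and $\Delta_a$ does
not depend on the orientations. They all preserve $\V=\one^\perp$, on which $\Delta$ is
positive definite.

For an unordered pair $a,b$, possibly with $a=b$, and for $\zeta\in U(1)$, let
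$X_{ab}(\zeta)$ be the space of $f\in\V$ with
\begin{equation}\label{xeq}
L_af=-\zeta L_b^*f,\qquad L_bf=-\zeta L_a^*f,\qquad L_lf=0\ \text{ for }l\ne a,b .
\end{equation}

\subsubsection{Crossings of the constant eigenvector}

\begin{lem}\label{spanlem}
The spaces $X_{ab}(\zeta)$ span $\V$.
\end{lem}

\begin{proof}
Choose small reals $\alpha_a$ such that $\alpha_1,\dots,\alpha_r,2\pi$ are linearly
independent over $\mathbb Q$. Give the forward edges of $F_a$ the weight
$z_a=e^{i(\theta+\alpha_a)}$. Then $H_w\one=\lambda\one$ with
$\lambda=\sum(z_a+\bar z_a)$. With $N=\sum e^{i\alpha_a}L_a$ we have
\[
\lambda-H_w=\cos\theta\,(N+N^*)+\sin\theta\;i(N-N^*).
\]
The form $N+N^*$ is positive definite on $\V$, so the two Hermitian forms can be
diagonalized simultaneously. Each vector of the resulting basis of $\V$ lies in
$\ker(\lambda-H_w)$ for some $\theta$.

By irreducibility, each of these eigenspaces is spanned by the vectors $U\one=\phi$,
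where $(g,\phi)$ is a symmetry. Constants satisfy \eqref{xeq}. It therefore suffices to
show that every nonconstant such $\phi$ satisfies \eqref{xeq} for some $a,b,\zeta$.

Let $\be_1,\dots,\be_r$ be the standard basis of $\Z^r$. Put $c(e)=\be_a$ on the forward
edges of $F_a$ and $c(e)=-\be_a$ on the backward ones. Set $y(e)=c(ge)-c(e)$. Then
\eqref{symeq} reads $\phi(te)=z^{y(e)}\phi(oe)$. So the sum of $y$ along any closed path
lies in $\Lambda=\{u\in\Z^r:z^u=1\}$.

Modulo $\R\Lambda$, the cochain $y$ is thus the differential of a function on $V$. This
function is harmonic, because $\sum_{oe=v}y(e)=0$. It is therefore constant, and
$y(e)\in\R\Lambda$ for all $e$. By the choice of the $\alpha_a$, the coordinate sum is
injective on $\Lambda$. So $\R\Lambda$ is a line on which the coordinate sum is injective.

Call $e$ active if $y(e)\ne0$. On a forward edge of $F_a$ we have
$y(e)=\pm\be_b-\be_a$ for some $b$. If the edge is active, the sign must be minus. All
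these vectors lie on one line, so the unordered pair $a,b$ is the same for all active
edges. Put $\zeta=\bar z_a\bar z_b$. Then $\phi$ is multiplied by $\zeta$ along active
forward edges and is constant along inactive edges. The latter include all edges
outside $F_a\cup F_b$.

Both $c$ and $c\circ g$ map the edges starting at $v$ bijectively to $\{\pm\be_l\}$. On
active edges, passing from $c$ to $c\circ g$ exchanges $\be_a$ with $-\be_b$ and $\be_b$
with $-\be_a$. So the forward $F_a$--edge at $v$ is active if and only if the backward
$F_b$--edge at $v$ is. If they are active, then $L_a\phi(v)=(1-\zeta)\phi(v)$ and
$L_b^*\phi(v)=(1-\bar\zeta)\phi(v)$. Otherwise both vanish. The same holds with $a$ and
$b$ exchanged, which proves \eqref{xeq}.
\end{proof}

\subsubsection{Independence of the orientations}
The spaces
\[
Y_{ab}=\{f\in\V:\ \Delta_af=\Delta_bf,\ \ \Delta_lf=0\text{ for }l\ne a,b\}
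\]
are defined without reference to the orientations.

\begin{lem}\label{ylem}
We have $\V=\bigoplus Y_{ab}$. For every choice of orientations,
$Y_{ab}=\sum_\zeta X_{ab}(\zeta)$ and $L_lY_{ab}\subset\Delta Y_{ab}$ for all $l$.
\end{lem}

\begin{proof}
Let $f\in X_{ab}(\zeta)$ and $f'\in X_{a'b'}(\zeta')$, where the two labels differ. We
claim that $\langle L_lf,f'\rangle=0$ for all $l$. This is clear unless $l$ belongs to
both pairs, so let $l=a=a'$. If $b=b'$, then $\zeta\ne\zeta'$, and the claim follows from
\[
\langle L_af,f'\rangle=-\zeta\langle f,L_bf'\rangle
=\zeta\overline{\zeta'}\langle L_af,f'\rangle .
\]
If $b\notin\{a,b'\}$, use the first equality and $L_bf'=0$. In the remaining case
$b'\notin\{a,b\}$. Then $L_a^*f'$ is a multiple of $L_{b'}f'$, and $L_{b'}^*f=0$.

If instead $f$ and $f'$ have the same label, then
\[
\langle\Delta_af,f'\rangle=\langle L_af,L_af'\rangle
=\langle L_b^*f,L_b^*f'\rangle=\langle\Delta_bf,f'\rangle .
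\]
By Lemma~\ref{spanlem}, $(\Delta_a-\Delta_b)f$ is thus orthogonal to $\V$. So
$X_{ab}(\zeta)\subset Y_{ab}$.

The operator $\Delta^{-1}\Delta_l$ acts on $Y_{ab}$ as the scalar
$(\delta_{la}+\delta_{lb})/2$. Hence the $Y_{ab}$ are linearly independent, and both
decompositions follow. By the claim and a dimension count, $\Delta Y_{ab}$ is the
orthogonal complement in $\V$ of the other summands. By the claim again, it contains
$L_lY_{ab}$.
\end{proof}

\subsubsection{Recovering the graph}

\begin{prop}
If $\G$ also has no cut vertex, then it is a doubled cycle.
\end{prop}

\begin{proof}
We may assume that $F_1$ has a cycle $\gamma$ of length $\ell\ge3$. Indeed, suppose that
all factors consist of digons. As $k\ge3$, two of them pair the vertices differently.
Taking one edge from each digon of these two gives a $2$--factor with a longer cycle,
and so do their remaining edges.

For $\xi^\ell=1$ let $\rho_\xi$ be an eigenvector of $P_1$ with eigenvalue $\xi$,
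supported on $\gamma$. Put $\omega=e^{2\pi i/\ell}$ and $\rho=\rho_\omega$. The values of
$\rho$ on $\gamma$ are nonzero and distinct.

\emph{Step 1. There are $b$ and $h\in Y_{1b}$ with $\Delta_1h=\Delta_1\rho$.}
Let $K_\gamma$ be $P_1-P_1^{-1}$ on $\gamma$ and zero elsewhere. This is the change in
$L_1$ when $\gamma$ is reversed. By Lemma~\ref{ylem} it maps $Y_{1b}$ into
$\Delta Y_{1b}=\Delta_1Y_{1b}$, and it kills the other summands. Its image $I$ is spanned
by the $\rho_\xi$ with $\xi\ne\pm1$. Hence $I=\sum_bI_b$, where
$I_b=I\cap\Delta_1Y_{1b}$.

The rule $\Delta_1f\mapsto K_\gamma f$ defines an operator on $I$ that preserves each
$I_b$. It multiplies $\rho_\xi$ by $(\xi-\bar\xi)/|1-\xi|^2=i\cot(\frac12\arg\xi)$. These
numbers are distinct, so each $I_b$ is spanned by some of the $\rho_\xi$. Thus
$\rho\in I_b$ for some $b$, which proves Step 1.

\emph{Step 2. If $b\ne1$, then $F_b$ contains a cycle $\gamma'$ parallel to $\gamma$.}
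Let $K_l=L_l^*-L_l$. For $f\in X_{1b}(\zeta)$, equation \eqref{xeq} gives
\begin{align*}
0=(\Delta_1-\Delta_b)f&=(1+\zeta)(L_1^*-L_b^*)f,\\
(K_1+K_b)f&=(1+\zeta)(L_1^*+L_b^*)f .
\end{align*}
If $\zeta\ne-1$, put $u=L_1^*f=L_b^*f$. Since $L_l=-P_lL_l^*$, we get $P_1u=P_bu=\zeta u$.
So $(K_1+K_b)Y_{1b}$ is spanned by common eigenvectors of $P_1$ and $P_b$ with equal
eigenvalues. Reversing all of $F_b$ shows that $(K_1-K_b)Y_{1b}$ is spanned by common
eigenvectors with mutually inverse eigenvalues.

Now $K_1h=(\omega-\bar\omega)\rho$, so $\rho$ lies in the sum of these two spaces.
Projecting to the $\omega$--eigenspace of $P_1$ gives
\[
\rho=u_++u_-,\qquad P_1u_\pm=\omega u_\pm,\qquad P_bu_\pm=\omega^{\pm1}u_\pm .
\]
In particular $P_1P_b\rho=\omega P_b\rho$. The same argument applies after reversing all
cycles of $F_1$ other than $\gamma$, which changes none of $h$, $\rho$ and $P_b$. Since
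$\omega\ne\bar\omega$, the vector $P_b\rho$ must vanish off $\gamma$. It is then a multiple
of $\rho$, and so $P_b\rho=\omega^{\pm1}\rho$. The values of $\rho$ identify the vertices
of $\gamma$, and Step 2 follows.

\emph{Step 3.} If $b=1$, set $\gamma'=\gamma$. In either case
$\Delta_bh=\Delta_1h=\Delta_1\rho=\Delta_b\rho$, and $\Delta_lh=0$ for $l\ne1,b$. So $h$ is
constant along every edge outside $\gamma\cup\gamma'$, and it takes distinct values at the
vertices of $\gamma$.

Suppose that an edge outside $\gamma\cup\gamma'$ starts at $x\in\gamma$. At its other end
$h$ has the value $h(x)$. So this end is not on $\gamma$, and every path from it first
meets $\gamma$ at $x$. This makes $x$ a cut vertex. Hence $\G=\gamma\cup\gamma'$.
\end{proof}

\subsection{Odd degree with a perfect matching}

\begin{prop}
Let $d$ be odd and $k\ge4$. Suppose that $\G$ has a perfect matching, no cut vertex and
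no accidental degeneracy. Then $d=3$ and $k\le6$.
\end{prop}

\begin{proof}
Assume that $d\ge5$ or $k\ge8$, and put $m=k/2$. By Lemma~\ref{coverlem} and
Theorem~\ref{pfthm}, $T_{\rm mid}$ has codimension at most three. It is covered by the
fixed loci of the stabilizers of its points, and there are finitely many of these. So
some $[w]\in T_{\rm mid}$ has a stabilizer $G=G(w)$ with $c(G)\le3$. By
Lemma~\ref{costlem}, \emph{the total cost of the orbits of $G$ is at most $6$}.

The eigenspace $\mathcal E$ of $\lambda_m$ is irreducible of dimension at least two. We
will use the following observation twice.
\begin{itemize}
\item[$(*)$] If all irreducible constituents of $\C^V$ have dimension two, then $m$ is odd.
\end{itemize}
Indeed, all eigenvalues then have multiplicity two, and $\lambda_m=\lambda_{m+1}$.

\emph{Case 1. All vertex orbits have size at most two.}
Then $\C^O\simeq\mathcal E$ for some orbit $O=\{v,v'\}$. Some symmetry $(g,\phi)$ fixes $v$
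and has $\phi(v)\ne\phi(v')$, since otherwise $S(w)$ acts on $\C^O$ through an Abelian group.

Let $X$ and $X'$ be the components of $v$ and $v'$ in the subgraph fixed pointwise by
$G_v=G_{v'}$. By \eqref{symeq}, $\phi$ is constant on each of them. So they are distinct,
and $G\setminus G_v$ exchanges them. Each vertex of $X$ lies in its own orbit of size two,
and each of these orbits carries an irreducible representation.

Suppose that $X=\{v\}$. Then $G_v$ fixes no edge at $v$. If $d=3$, it permutes these edges
transitively. Their ends form a $G_v$--orbit of size one or three, hence one, and so $k=2$.
If $d\ge5$, then $h_O\le(d-1)/2$ and $\kappa(O)\ge6$, and an adjacent orbit adds to the
cost. Both are impossible.

Hence $|X|\ge2$. As there is no cut vertex, at least two vertices of $X$ have an edge
leaving $X$. Such an edge is not fixed by $G_v$. The orbits meeting $X$ thus cost at least
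$|X|(d-2)+2$, which forces $d=3$. Every vertex of $X$ then has one or three fixed edges,
so $|X|$ is even. By $(*)$ we have $V\ne X\cup X'$.

So some edge leads from $X$ to a vertex $y\notin X\cup X'$. Its orbit has four elements,
and hence the orbit of $y$ has size two and cost at least two. This uses up the total cost
and forces $|X|=2$. No further orbit can be adjacent to these six vertices. Thus $k=6$,
contrary to our assumption.

\emph{Case 2. Some vertex orbit has size at least three.}
If $d\ge5$, this orbit costs at least $6$. Equality requires size three, and then an
adjacent orbit adds to the cost. So $d=3$ and $k\ge8$.

The oriented edges starting in a vertex orbit of size $s$ fall into orbits of sizes
\[
(s,s,s),\qquad(s,2s)\qquad\text{or}\qquad(3s).
\]
We call this the type. The respective costs are $s-1$, $s$ and $s+1$. In particular $s\le7$,
and there are at least two vertex orbits.

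Suppose that an odd prime $p$ divides the size of one orbit of oriented edges. By the list
of types and connectivity, it divides the size of all of them. Every vertex orbit then costs
at least $p-1$. So $p=3$, there are at most three vertex orbits, and $k\le6+3$. Thus $k=8$,
and some $s$ is prime to $3$. That orbit has type $(3s)$, which lowers the bound to $k\le7$,
a contradiction.

So all sizes are powers of two, and there is a vertex orbit $O$ of size four. It costs at
least $3$. An adjacent orbit $O'\neq O$ therefore has type $(4,4,4)$ or $(2,4)$.

In the first case both have type $(4,4,4)$, and $V=O\cup O'$. An element of $G$ that fixes a
vertex of type $(s,s,s)$ fixes all edges at that vertex. By connectivity, $G$ acts freely on $O$.

In the second case write $O'=\{x,x'\}$. A third orbit is adjacent to $O\cup O'$. It must have
cost $1$, the type of $O$ must be $(4,4,4)$, and all further orbits must have cost zero. If the
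third orbit were a single vertex, it would be a cut vertex. So it has type $(2,2,2)$, and $k=8$.
Let $a\in O$ be adjacent to $x$. Then $G_a$ fixes one of the two edges from $x$ to $O$, and hence
all edges at $x$. Every vertex outside $O'$ has a type $(s,s,s)$, and $\G-x'$ is connected. So
again $G_a=1$.

In both cases $k=8$ and $|G|=4$. The linear span of $S(w)$ is an algebra of dimension at most
four that maps onto $\operatorname{End}(\mathcal E)$. It is therefore $M_2(\C)$, and all
constituents of $\C^V$ have dimension two. Since $m=4$, this contradicts $(*)$.
\end{proof}

\subsection{The small cubic graphs}\label{smallpar}
It remains to treat the cubic graphs without a cut vertex on four or six vertices. On four
vertices these are $K_4$ and the square with two opposite edges doubled. On six vertices the
simple ones are $K_{3,3}$ and the prism. The others arise by inserting a digon into an edge of a
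graph on four vertices. This gives the hexagon with alternate edges doubled, the three--rung
ladder with both end rungs doubled, and $K_4$ with an inserted digon.

A digon with weights $e^{\pm i\alpha}$ contributes the matrix entry $2\cos\alpha$, which can be
any number in $[-2,2]$. Unspecified weights are $1$.

\subsubsection{The bipartite graphs}
Here $H_w=\left(\begin{smallmatrix}0&B\\B^*&0\end{smallmatrix}\right)$. For the square, the
hexagon, the ladder and $K_{3,3}$ we take $B$ to be, respectively,
\[
\begin{pmatrix}2&1\\1&\frac12\end{pmatrix},\quad
\begin{pmatrix}2&1&0\\0&1&1\\1&0&-\frac12\end{pmatrix},\quad
\begin{pmatrix}-1&1&0\\1&1&1\\0&1&\frac12\end{pmatrix},\quad
\begin{pmatrix}1&1&1\\1&1&1\\1&i&-1\end{pmatrix}.
\]
The digons give the diagonal entries of the first two matrices and the outer diagonal entries of
the third. In each case $\ker H_w$ has dimension two.

In the first three cases the entries of the digons have distinct moduli. So $G(w)$ preserves each
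digon and induces a group of order at most two on $V$. Lemma~\ref{testlem}(b) applies.

For $K_{3,3}$ the kernel contains one line supported on each color class. The supports have sizes
two and three, so both lines are invariant.

\subsubsection{The prism}
Orient the two triangles in the same sense and give their edges the weight $e^{i\theta}$. The
eigenvalues are $2\cos(\theta+2\pi j/3)\pm1$. Choose $\theta\in(0,\pi/3)$ with
$\sqrt3\sin(\pi/3-\theta)=1$. Then
\[
2\cos\theta-1=2\cos(\theta-2\pi/3)+1 .
\]
The holonomy $e^{3i\theta}$ of the triangles is not real. So $G(w)$ lies in the cyclic group
$\Z/3\Z\times\Z/2\Z$, and Lemma~\ref{testlem}(b) applies.

\subsubsection{The Gyroid graph with a digon}
Let $K_4$ have vertices $a,b,x,y$. Replace the edge $xy$ by an edge $xu$, a digon $uv$ and an edge
$vy$. Give the digon the entry $0$. Then $\delta_a-\delta_b$ and
$\delta_x-\delta_y-\delta_u+\delta_v$ both have eigenvalue $-1$. Lemma~\ref{testlem}(a) applies
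with $W=\{x,y,u,v\}$.

This completes the proof of Theorem~\ref{mainthm}. \qed

\section{Conclusion}

Among loopless regular graphs of degree at least three, the complete agreement between degeneracies
and enhanced symmetries found in \cite{regauge} holds, in the form of irreducibility, for just one
further graph. Crossings themselves are common, since perfect matchings force them in codimension at
most three. Apart from small cases, the loci where symmetry can make the middle bands stick together
are too thin to contain these crossings.

Some questions remain. Theorem~\ref{mainthm} concerns the unitary symmetries of \cite{regauge}. Time
reversal is covered by Corollary~\ref{trivcor}, but we have not carried out the classification with
anti--unitary symmetries included. Loops enlarge the list: besides one--vertex graphs such as P, an
edge with a loop at each end has no degeneracy at all. Finally, in the noncommutative case the
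momentum torus is no longer available, and it would be interesting to know what replaces
Theorem~\ref{pfthm} there.

\end{document}
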